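\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sc}{\overline{S}_N}
\newcommand{\toD}{\xrightarrow{\ \mathcal{D}\ }}

\begin{document}

\title[Pair Dependent Statistics for C$\beta$E: Short Proofs]{Short Proofs of
the Limit Theorems for Pair Dependent Statistics of C$\beta$E}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05. Secondary: 60B20.}
\keywords{Random Matrices, Central Limit Theorem}

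\begin{abstract}
We give a short self-contained proof of the central limit theorem of Aguirre,
Soshnikov and Sumpter for the local pair statistic
$\sum_{i\neq j}f(N(\theta_i-\theta_j))$ of the circular unitary ensemble. The
variance is found as a sum of squares from one orthogonal expansion, and the
higher cumulants are bounded by integrating along a spanning tree. The variance
identity also shortens the proofs of their global and mesoscopic theorems, which
we recover for every $\beta>0$ under the original hypotheses.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Fix $\beta>0$ and $N\geq2$. The circular $\beta$-ensemble (C$\beta$E) is the
random configuration $\theta_1,\ldots,\theta_N$ on $\T=\R/2\pi\Z$ whose density
is proportional to
\begin{equation}\label{density}
\prod_{1\leq j<k\leq N}\bigl|e^{i\theta_j}-e^{i\theta_k}\bigr|^{\beta}.
\end{equation}
It goes back to Dyson \cite{Dyson}. The case $\beta=2$, called the CUE,
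describes the spectrum of a Haar unitary matrix; see \cite{Mehta}. Smooth linear
statistics of these points have Gaussian fluctuations. This was shown for all
$\beta$ by Johansson \cite{Joh}, and approaches through moments and cumulants
were developed in \cite{DS}, \cite{Sos00}, \cite{DE}, \cite{JM}.

Our subject is the pair statistic
\[
S_N(g)=\sum_{1\leq i\neq j\leq N}g(\theta_i-\theta_j),\qquad
\Sc(g)=S_N(g)-\E S_N(g),
\]
where $g$ is a real even function on $\T$. For a compactly supported even
function $f$ on $\R$ and large $L$, let $f_L$ be the function on $\T$ equal to
$f(L\theta)$ for $-\pi\leq\theta<\pi$. Aguirre, Soshnikov and Sumpter \cite{ASS}
found the limit law of $\Sc(g)$ in three regimes: $g$ fixed, $g=f_L$ with
$1\ll L\ll N$, and, for the CUE, $g=f_N$. They single out the last one as the
case of main interest, because $S_N(f_N)$ is the random matrix counterpart of
Montgomery's sum over pairs of zeta zeros \cite{Mont}.

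The proof of the local theorem in \cite{ASS} has two parts. The variance is
computed by expanding the two-, three- and four-point correlation functions and
collecting terms. Higher moments are then written through the joint cumulants of
traces from \cite{Sos00}, and the resulting partitions are handled by an
induction with several cases. Soshnikov \cite{Sos23} gave a simpler proof, which
also covers sums over triples and larger tuples. It keeps the formula for joint
cumulants of traces and the expansion of centered moments, and it replaces the
induction by finding the rank of a linear system for each partition. Non-smooth
test functions were studied in \cite{SW}, and the mesoscopic range for
$\beta\neq2$ was enlarged in \cite{AS}.

The proof below uses neither traces nor their cumulants, and it does not sort
partitions into leading and negligible ones. It rests on two observations.
\begin{enumerate}
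\item Multiplication by $S_N(g)$ changes just two exponents in the Vandermonde
determinant. Parseval's identity then gives the variance as a sum of squares
(Proposition \ref{propvar}).
\item The normalized CUE kernel has $L^1$ norm at most $1+\log N$. So the $m$-th
cumulant of $S_N(f_N)$ is $O(N\log^{2m-1}N)$ with no use of cancellation
(Proposition \ref{propcum}), while any bound $o(N^{m/2})$ for $m\geq3$ would do.
\end{enumerate}
The only fact about the CUE that we quote for this proof is the determinantal
form of its correlation functions.

The tools themselves are known. Behind (1) are the Slater--Condon rules for a
two-body operator acting on a determinant \cite{Slater}, \cite{Condon}. For the
variance of pair statistics of stationary determinantal processes, including
those with projection kernels, see Frommer and Hanke \cite{FH}. Behind (2) is
the expansion of cumulants in connected diagrams. For multivariate statistics of
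determinantal processes this is Lemma 1 of Feng, G\"otze and Yao \cite{FGY},
who apply it on spheres and point out that it is available for the CUE; see
also \cite{Wu}. We include its short proof. Tree bounds are a standard device in
cluster expansions \cite{MM}. Related cumulant estimates in position space
appear in \cite{Sos98} for spacings and in \cite{BL}, \cite{BYY} for stationary
point processes.

For the global and mesoscopic theorems we follow the truncation scheme of
\cite{ASS} and, like that paper, quote the moment estimates of Jiang and
Matsumoto \cite{JM}. The gain there is at $\beta=2$: a one-line consequence of
(1) replaces the operator estimates in Lemma 4.4 and Appendix 3 of \cite{ASS}.
No result of \cite{ASS} is used anywhere.

Section 2 contains the statements. The global theorem is proved in Sections 3
and 4, cumulants are estimated in Section 5, and the mesoscopic and local
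theorems are proved in Sections 6 and 7. The proof of the local theorem consists
of Sections 4, 5 and 7 alone. The Appendix explains how the estimates we quote
are read off from \cite{JM}.

We write $x_+=\max(x,0)$, and $a_N\ll b_N$ means $a_N/b_N\to0$. Constants may
depend on $\beta$, on $f$ and on the order of a moment, but not on $N$. For $g$
on $\T$ and $f$ on $\R$ we put
\[
\hat g(k)=\frac1{2\pi}\int_\T g(\theta)e^{-ik\theta}d\theta,\qquad
\hat f(t)=\frac1{\sqrt{2\pi}}\int_\R f(x)e^{-itx}dx .
\]
Both are real and even for the functions we consider. For large $L$,
\begin{equation}\label{scaled}
\widehat{f_L}(k)=\frac{\hat f(k/L)}{\sqrt{2\pi}\,L}.
\end{equation}

\section{Main Theorems}

The three statements below are Theorems 2.1, 2.4 and 2.5 of \cite{ASS}, in the
numbering of the arXiv version. Throughout, $\varphi_1,\varphi_2,\ldots$ are
independent exponential random variables of mean one. The first theorem concerns
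a fixed test function.

\begin{thm}\label{global}
Let $f$ be real and even on $\T$, and suppose that the following series
converges:
\[
\begin{array}{ll}
\sum_{k\geq1}k|\hat f(k)|\ \text{ if }\beta<2,\qquad &
\sum_{k\geq1}k^2\hat f(k)^2\ \text{ if }\beta=2,\\[2mm]
\sum_{k\geq1}k\log(k+1)|\hat f(k)|\ \text{ if }\beta=4,\qquad &
\sum_{k\geq1}k^2|\hat f(k)|\ \text{ for all other }\beta.
\end{array}
\]
Then, as $N\to\infty$,
\[
\Sc(f)\toD\frac4\beta\sum_{k\geq1}k\hat f(k)(\varphi_k-1).
\]
\end{thm}

On intermediate scales the limit is Gaussian.

\begin{thm}\label{meso}
Let $f\in C_c^\infty(\R)$ be real and even, and let $L=L_N\to\infty$. Suppose
that $L\ll N$ if $\beta=2$, and that $L\ll N^\varepsilon$ for every
$\varepsilon>0$ if $\beta\neq2$. Then
\[
L^{-1/2}\,\Sc(f_L)\toD
\mathcal N\Bigl(0,\ \frac4{\pi\beta^2}\int_\R t^2\hat f(t)^2dt\Bigr).
\]
\end{thm}

The main result is the local one. It is stated in \cite{ASS} for
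$f\in C_c^\infty(\R)$, but our argument has no need of smoothness.

\begin{thm}\label{local}
Let $\beta=2$, and let $f$ be a real, even, bounded measurable function on $\R$
with compact support. Then $N^{-1/2}\,\Sc(f_N)\toD\mathcal N(0,\sigma^2)$, where
\begin{align}
\sigma^2={}&\frac1\pi\int_\R\hat f(t)^2\min(|t|,1)^2\,dt
-\frac1\pi\iint_{|s-t|\leq1,\ \max(|s|,|t|)\geq1}
\hat f(s)\hat f(t)(1-|s-t|)\,ds\,dt\notag\\
&-\frac2\pi\iint_{0\leq s,t\leq1,\ s+t>1}\hat f(s)\hat f(t)(s+t-1)\,ds\,dt .
\label{sigma}
\end{align}
\end{thm}

\begin{remark}
In the arXiv version of \cite{ASS} the last integral in \eqref{sigma} is printed
with the coefficient $1/\pi$. This is a misprint: inserting \eqref{scaled} into
Proposition 4.1 of that paper also gives $2/\pi$.
\end{remark}

\section{Proof of Theorem \ref{global}}

Put $\alpha=2/\beta$ and, for $k\geq1$,
\[
p_k=\sum_{j=1}^Ne^{ik\theta_j},\qquad X_k=\frac{|p_k|^2}{\alpha k}.
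\]
If $\sum_k|\hat g(k)|<\infty$, then expanding $g$ in its Fourier series gives
\begin{equation}\label{series}
\Sc(g)=2\alpha\sum_{k\geq1}k\hat g(k)(X_k-\E X_k).
\end{equation}
We quote the following estimates; the Appendix has the exact references.

\begin{lemma}[Jiang and Matsumoto \cite{JM}]\label{JM}
\textup{(i)} For positive integers with $k_1+\cdots+k_m\leq N/2$,
\[
\Bigl|\E\prod_{i=1}^mX_{k_i}-\E\prod_{i=1}^m\varphi_{k_i}\Bigr|
\leq 6\,m!\,|1-\alpha|\,\frac{k_1+\cdots+k_m}{N}.
\]
\textup{(ii)} For all $k\geq1$ and $N\geq2$ one has $\E X_k\leq1$ if
$\beta\leq2$, $\E X_k\leq C\log(k+1)$ if $\beta=4$, and $\E X_k\leq Ck$ for
every $\beta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{global}]
Each of the four hypotheses implies $\sum|\hat f(k)|<\infty$ and
$\sum k^2\hat f(k)^2<\infty$. So \eqref{series} applies to $f$, and the series
in the theorem converges in $L^2$.

Fix $M$. By Lemma \ref{JM}(i), the joint moments of $(X_1,\ldots,X_M)$ tend to
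those of $(\varphi_1,\ldots,\varphi_M)$, whose law is determined by its moments.
Hence the sum of the first $M$ terms in \eqref{series} converges in distribution
to $2\alpha\sum_{k\leq M}k\hat f(k)(\varphi_k-1)$.

The remainder $R_{N,M}$ is the centered pair statistic of the function obtained
from $f$ by deleting the Fourier modes $|k|\leq M$. By \eqref{varbound} below
when $\beta=2$, and by the triangle inequality otherwise,
\[
\E R_{N,M}^2\leq8\sum_{k>M}k^2\hat f(k)^2\quad(\beta=2),\qquad
\E|R_{N,M}|\leq4\alpha\sum_{k>M}k|\hat f(k)|\,\E X_k\quad(\beta\neq2).
\]
Lemma \ref{JM}(ii) and the hypothesis on $f$ now give
$\sup_N\E|R_{N,M}|\to0$ as $M\to\infty$. To conclude, test against a bounded
Lipschitz function and let first $N$ and then $M$ tend to infinity.
\end{proof}

\section{The Variance for $\beta=2$}

For $s,t>0$ define the symmetric weight
\[
w_N(s,t)=\bigl(s+t+N-2\max(s,t,N)\bigr)_+ .
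\]

\begin{prop}\label{propvar}
Let $\beta=2$, and let $g\in L^2(\T)$ be real and even. Then
\begin{equation}\label{varid}
\var S_N(g)=2\sum_{s,t\geq1}w_N(s,t)\bigl(\hat g(s)-\hat g(t)\bigr)^2 .
\end{equation}
Moreover, $\sum_{t\geq1}w_N(s,t)=\min(s,N)^2$ for every integer $s\geq1$, and
\begin{equation}\label{varbound}
\var S_N(g)\leq8\sum_{s\geq1}\min(s,N)^2\,\hat g(s)^2 .
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $g$ is a trigonometric polynomial. For integers
$n_1,\ldots,n_N$ consider the function $(N!)^{-1/2}\det(e^{in_r\theta_j})_{r,j}$
on $\T^N$. It vanishes if two exponents $n_r$ coincide. Determinants with
different $N$-element sets of exponents are orthonormal for the normalized Haar
measure. Let $D$ be the one with exponents $I=\{0,\ldots,N-1\}$. By
Vandermonde's formula, $|D|^2$ is the CUE density.

For distinct $a,b\in I$, let $D_{ab}^{cd}$ be obtained from $D$ by replacing the
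exponent $a$ by $c$ and the exponent $b$ by $d$. Multiplying the Leibniz
expansion of $D$ term by term, we get
$\sum_{i\neq j}e^{ik(\theta_i-\theta_j)}D=\sum_{a\neq b}D_{ab}^{a+k,\,b-k}$.
Therefore
\[
S_N(g)\,D=\sum_{a\neq b}\ \sum_{c+d=a+b}\hat g(c-a)\,D_{ab}^{cd}.
\]
If $c$ or $d$ lies in $I\setminus\{a,b\}$, the determinant vanishes. If $c$ or
$d$ lies in $\{a,b\}$, then $\{c,d\}=\{a,b\}$ and the determinant is $\pm D$. In
the remaining terms both lie outside $I$. Since $0\leq c+d\leq2N-2$, one of them
is negative and the other is at least $N$. As $\hat g$ is even, exchanging
$(a,c)$ with $(b,d)$ does not change a term, so we may keep the terms with $d<0$
and double them. Finally, $D_{ba}^{cd}=-D_{ab}^{cd}$. Thus, for some constant
$\gamma$,
\[
(S_N(g)-\gamma)\,D=2\sum_{a<b}\ \sum_{\substack{c\geq N,\ d<0\\ c+d=a+b}}
\bigl(\hat g(c-a)-\hat g(c-b)\bigr)D_{ab}^{cd}.
\]
The determinants on the right are orthonormal, and they are orthogonal to $D$.
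Taking the inner product with $D$ shows that $\gamma=\E S_N(g)$. Taking squared
norms then gives
\[
\var S_N(g)=2\sum_{a,b\in I}\ \sum_{c\geq N,\ c>a+b}
\bigl(\hat g(c-a)-\hat g(c-b)\bigr)^2 .
\]
Put $s=c-a\geq1$ and $t=c-b\geq1$. For given $s$ and $t$, the conditions
$a,b\in I$, $c\geq N$, $c>a+b$ become
\[
\max(s,t,N)\leq c<\min(s+t,\,s+N,\,t+N)=s+t+N-\max(s,t,N).
\]
Exactly $w_N(s,t)$ integers $c$ satisfy them, which proves \eqref{varid}.

If only $s$ is given, the same conditions read $a\geq N-s$ and $b<s$, with
$a,b\in I$. Counting these pairs gives $\sum_tw_N(s,t)=\min(s,N)^2$. Now
$(x-y)^2\leq2x^2+2y^2$ shows that the right side of \eqref{varid} is at most the
right side of \eqref{varbound}. For fixed $N$, both sides of \eqref{varid} are
therefore bounded quadratic forms in $g\in L^2(\T)$, and the general case
follows by approximation.
\end{proof}

\section{Cumulants of Pair Statistics for $\beta=2$}

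The cumulants $\kappa_m$ of a bounded random variable $S$ are determined
recursively by
\begin{equation}\label{momcum}
\E S^m=\sum_{P}\prod_{B\in P}\kappa_{|B|},\qquad m\geq1,
\end{equation}
where $P$ runs over the partitions of $\{1,\ldots,m\}$. With respect to the
measure $d\mu=N\,d\theta/2\pi$ on $\T$, the $n$-point correlation function of
the CUE is
\begin{equation}\label{corr}
\det\bigl(K(x_i-x_j)\bigr)_{i,j=1}^n,\qquad
K(x)=\frac1N\sum_{k=0}^{N-1}e^{ikx};
\end{equation}
see \cite{Mehta}. For $n>N$ both the correlation function and the determinant
are zero. Since $|K(x)|\leq\min\bigl(1,\pi/(N|x|)\bigr)$ for $|x|\leq\pi$, we
have
\[
|K|\leq1,\qquad\int_\T|K|\,d\mu\leq1+\log N .
\]

\begin{prop}\label{propcum}
Let $\beta=2$, let $g$ be real and even with $|g|\leq1$, and put
$\Lambda=\max\bigl(1+\log N,\int|g|\,d\mu\bigr)$. Then
\[
|\kappa_m(S_N(g))|\leq C_m\,N\Lambda^{2m-1},
\]
where $C_m$ depends only on $m$.
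\end{prop}

\begin{proof}
Let $A$ be a finite nonempty set. A \emph{diagram} on $A$ is a pair $(V,\tau)$.
Here $V$ is a partition of $A\times\{1,2\}$ such that, for each $r\in A$, the
block $r'$ containing $(r,1)$ differs from the block $r''$ containing $(r,2)$,
and $\tau$ is a permutation of the blocks of $V$. The \emph{weight} of the
diagram is
\begin{equation}\label{weight}
\sgn(\tau)\int_{\T^V}\prod_{r\in A}g(x_{r'}-x_{r''})
\prod_{v\in V}K(x_v-x_{\tau(v)})\prod_{v\in V}d\mu(x_v).
\end{equation}
Expand $S_N(g)^{|A|}=\prod_{r\in A}\sum_{i_{r,1}\neq i_{r,2}}
g(\theta_{i_{r,1}}-\theta_{i_{r,2}})$, and group the terms by the partition $V$
that records which indices coincide. Taking expectations with \eqref{corr} shows
that $\E S_N(g)^{|A|}$ is the total weight of the diagrams on $A$.

Regard a diagram as a graph on $V$ with one edge for each factor $g$ or $K$ in
\eqref{weight}. Its components partition $A$, because $r'$ is joined to $r''$,
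and each component is invariant under $\tau$. So a diagram on $A$ is the same
thing as a partition of $A$ together with a connected diagram on each part, and
its weight is the product of their weights. The total weights of the connected
diagrams on sets of size $1,2,\ldots$ thus satisfy \eqref{momcum}. Hence
$\kappa_m$ is the total weight of the connected diagrams on $\{1,\ldots,m\}$.

In such a diagram choose a spanning tree, and bound every factor outside the
tree by $1$. Integrate the variables one at a time, always removing a leaf. Each
of these $|V|-1\leq2m-1$ integrations contributes at most $\Lambda$, and the
last variable contributes $\mu(\T)=N$. The number of diagrams depends only on
$m$.
\end{proof}

\section{Proof of Theorem \ref{meso}}

By \eqref{scaled} and \eqref{series},
\[
L^{-1/2}\,\Sc(f_L)=\sum_{k\geq1}a_k(X_k-\E X_k),\qquad
a_k=\alpha\sqrt{\frac2{\pi L}}\;h(k/L),
\]
where $h(t)=t\hat f(t)$ is a Schwartz function. Let
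$M=\lfloor\sqrt{NL}\rfloor$, so that $L\ll M\ll N$. Comparison with integrals
gives, for each $m\geq1$,
\begin{equation}\label{ak}
\sum_{k\geq1}|a_k|^m=O(L^{1-m/2}),\qquad
\sum_{k\leq M}a_k^2\to\frac{\alpha^2}{\pi}\int_\R h(t)^2dt,\qquad
\sum_{k>M}a_k^2\to0 .
\end{equation}

The sum over $k>M$ tends to zero in probability. For $\beta=2$ its variance is
at most $2\sum_{k>M}a_k^2$, by \eqref{varbound}. For $\beta\neq2$ we use
$\E X_k\leq Ck$ and $|h(t)|\leq Ct^{-3}$ to bound its $L^1$ norm by
$C\sum_{k>M}k|a_k|=O(L^{5/2}/M)=o(1)$.

For the remaining terms, compare
\[
Y=\sum_{k\leq M}a_k(X_k-1)\qquad\text{with}\qquad
Y'=\sum_{k\leq M}a_k(\varphi_k-1).
\]
Fix $m$ and take $N$ so large that $mM\leq N/2$. Expanding the $m$-th powers and
applying Lemma \ref{JM}(i) to each monomial yields
\[
|\E Y^m-\E Y'^m|\leq C|1-\alpha|\,\frac MN\Bigl(\sum_k|a_k|\Bigr)^m
\leq C|1-\alpha|\,\frac{L^{(m+1)/2}}{N^{1/2}} .
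\]
This is zero for $\beta=2$, and it tends to zero for $\beta\neq2$. The variable
$Y'$ is centered, and for $m\geq2$ its $m$-th cumulant is
$(m-1)!\sum_{k\leq M}a_k^m$. By \eqref{ak}, the moments of $Y'$, and hence those
of $Y$, converge to the moments of the Gaussian law in the theorem. In
particular $\E Y\to0$, so $Y-\E Y$ converges in distribution to that law. \qed

\section{Proof of Theorem \ref{local}}

We may assume $|f|\leq1$. Since $\int|f_N|\,d\mu=\|f\|_1/2\pi$, Proposition
\ref{propcum} gives
\[
\kappa_m\bigl(N^{-1/2}\,\Sc(f_N)\bigr)
=O\bigl(N^{1-m/2}\log^{2m-1}N\bigr)\to0,\qquad m\geq3 .
\]
By the method of moments, it is enough to show that
$N^{-1}\var S_N(f_N)\to\sigma^2$. From \eqref{scaled} and \eqref{varid},
\[
\frac{\var S_N(f_N)}{N}=\frac1{\pi N^2}\sum_{s,t\geq1}
w_1\Bigl(\frac sN,\frac tN\Bigr)
\Bigl(\hat f\Bigl(\frac sN\Bigr)-\hat f\Bigl(\frac tN\Bigr)\Bigr)^2 .
\]
This is a Riemann sum for
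\begin{equation}\label{squares}
\frac1\pi\int_0^\infty\!\!\int_0^\infty
w_1(s,t)\bigl(\hat f(s)-\hat f(t)\bigr)^2ds\,dt .
\end{equation}
For $f\in C_c^\infty(\R)$ it converges to \eqref{squares}, because $\hat f$
decays rapidly and $w_1$ is continuous, bounded, and zero for $|s-t|\geq1$.

For general $f$ the integrand is still continuous, and only the tails need a
check. Nonzero terms with $\max(s,t)>(R+1)N$ have $\min(s,t)>RN$. Since
$\sum_tw_N(s,t)\leq N^2$, they contribute at most
$\frac4{\pi N}\sum_{s>RN}\hat f(s/N)^2$. Parseval's identity gives
$N^{-1}\sum_{s\in\Z}\hat f(s/N)^2=\int_\R\hat f^2$ for large $N$. So this bound
tends to $\frac4\pi\int_R^\infty\hat f^2$ as $N\to\infty$, and we let
$R\to\infty$.

It remains to identify \eqref{squares} with \eqref{sigma}. The weight $w_1$
equals $(s+t-1)_+$ on $[0,1]^2$ and $(1-|s-t|)_+$ on the rest of the quadrant,
and $\int_0^\infty w_1(s,t)\,dt=\min(s,1)^2$. Expanding the square turns
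\eqref{squares} into
\[
\frac2\pi\int_0^\infty\min(s,1)^2\hat f(s)^2ds
-\frac2\pi\int_0^\infty\!\!\int_0^\infty w_1(s,t)\hat f(s)\hat f(t)\,ds\,dt .
\]
As $\hat f$ is even, the first term is the first term of \eqref{sigma}. In the
double integral, the square $[0,1]^2$ gives the third term of \eqref{sigma}. The
rest of the quadrant gives the second, whose domain consists of one piece in the
positive quadrant and its reflection through the origin. \qed

\section{Appendix}

We indicate where Lemma \ref{JM}, which is used only for Theorems \ref{global}
and \ref{meso}, is found in \cite{JM}. Part (i) is Corollary 2(a) there. In our
notation that result says that, for $k_1+\cdots+k_m\leq N/2$,
\[
\left|\frac{\E\prod_iX_{k_i}}{\E\prod_i\varphi_{k_i}}-1\right|
\leq\frac{6|1-\alpha|(k_1+\cdots+k_m)}{N},
\]
and the denominator on the left is at most $m!$. For $\beta=2$ this is the
moment identity of \cite{DS}, \cite{DE}.

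In part (ii), the bound for $\beta=4$ is Proposition 2(ii) of \cite{JM}. The
bound $\E X_k\leq Ck$ follows from (i) if $k\leq N/2$, and from
$|p_k|\leq N<2k$ otherwise. For $\beta\leq2$, expand $p_k$ in the Jack functions
$J_\lambda^{(\alpha)}$. These are orthogonal for the standard scalar product on
symmetric functions, in which $\langle p_k,p_k\rangle_\alpha=\alpha k$. By Lemma
4.2 of \cite{JM} they are also orthogonal under \eqref{density}, where
$\E|J_\lambda^{(\alpha)}|^2$ is zero if $\lambda$ has more than $N$ parts and
otherwise equals
\[
\langle J_\lambda^{(\alpha)},J_\lambda^{(\alpha)}\rangle_\alpha
\prod_{(i,j)\in\lambda}\Bigl(1-\frac{\alpha-1}{N+j\alpha-i}\Bigr).
\]
For $\alpha\geq1$ every factor of the product lies in $(0,1]$. Hence
$\E|p_k|^2\leq\alpha k$.

\end{document}
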